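\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
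\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{On the linearization of Poisson Lie structures on simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the linearization problem for all non-triangular Poisson Lie structures on absolutely simple Lie groups. Such a structure is linearizable at the identity if and only if the group has absolute rank one. In higher rank, linearization fails at order three.
\end{abstract}

\maketitle

\section{Introduction}

A Poisson Lie group is a Lie group $G$ equipped with a multiplicative Poisson bivector $\pi$. The bivector vanishes at the identity, and its linear part there is the Lie--Poisson structure of the dual Lie algebra $\fg^*$. Weinstein's linearization problem \cite{weinstein} asks whether $\pi$ is locally isomorphic to its linear part.

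For the \emph{duals} of simple Poisson Lie groups the answer is always positive. Ginzburg and Weinstein \cite{gw} treated the duals of compact groups, and Boalch \cite{boalch} the standard complex case. Enriquez, Etingof, and Marshall \cite{eem} obtained formal linearizations for the duals of all quasitriangular groups, and Alekseev and Meinrenken \cite{am} obtained smooth ones for the duals of all coboundary groups. See also Chloup-Arnould \cite{chloup}.

The simple groups themselves behave differently. Cahen, Gutt, and Rawnsley \cite{cgr} showed that the standard structure on a compact simple group is linearizable only for $SU(2)$. This is the closest earlier result to ours. However, the standard structure is only one among many. If $\fg$ is semisimple, every multiplicative Poisson bivector has the form $\pi = r^L - r^R$ for a unique $r \in \bigwedge^2 \fg$, and it is called \emph{triangular} if $[r,r]=0$. The non-triangular structures on a complex simple group were classified by Belavin and Drinfeld \cite{bd}. They depend on a nilpotent partial isometry of the Dynkin diagram and on continuous parameters. The Lie algebra $\fg^*$ varies with these data and is usually not solvable. As far as we know, the linearization problem for this family has remained open. Our main result settles it, for the complex groups and all their real forms.

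\begin{thm}\label{thm:main}
Let $G$ be a complex Poisson Lie group with simple Lie algebra, or a real Poisson Lie group whose complexified Lie algebra is simple. Suppose that the Poisson structure $\pi$ is not triangular. Then the following are equivalent:
\begin{enumerate}
\item The (complexified) Lie algebra of $G$ is $\fsl_2(\C)$.
\item $\pi$ is analytically linearizable at the identity.
\item $\pi$ is linearizable to order three at the identity.
\end{enumerate}
\end{thm}

In particular, analytic, smooth, and formal linearizability coincide for these structures. The order three is optimal, since every Poisson Lie group is linearizable to order two. We do not classify the linearizable triangular structures; we only show that both behaviors occur among them.

The difficulty in Theorem \ref{thm:main} is that a general Belavin--Drinfeld structure has little symmetry, so it does not visibly reduce to small rank. To get around this, we view $G$ locally as a quotient of its double. The Poisson germ then depends only on the double and on $\fg^*$, so we may replace $G$ by a solvable group on which a large torus acts. Passing to fixed points of subtori leaves two model cases. One is obstructed by a Serre relation. The other arises from the Cremmer--Gervais structures \cite{cg} and their generalizations \cite{gg}, and is obstructed by the Pfaffian.

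In \S\ref{sec:euler}, we express linearizability in terms of Euler vector fields. In \S\ref{sec:manin}, we study the Poisson germ of a Manin triple. The two obstructions are found in \S\ref{sec:serre} and \S\ref{sec:pfaffian}, and Theorem \ref{thm:main} is proved in \S\ref{sec:bd}. We end in \S\ref{sec:triangular} with two triangular examples.

\section{Linearization and Euler vector fields}\label{sec:euler}

Let $(M,o,\pi)$ be a germ of real or complex analytic Poisson manifold with $\pi(o)=0$. Let $\fm$ be the maximal ideal in the ring of formal power series at $o$. The Poisson bracket makes $\fm/\fm^2$ into a Lie algebra, the \emph{isotropy Lie algebra}.

\begin{dfn}\label{dfn:lin}
A \emph{linearization to order $k$} is a linear section $s: \fm/\fm^2 \to \fm$ of the projection such that
\[
\{s(x),s(y)\} - s([x,y]) \in \fm^{k+1}
\]
for all $x,y \in \fm/\fm^2$. It is an \emph{analytic linearization} if its values are convergent and the left side vanishes.
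\end{dfn}

Taking Taylor series, we see that a smoothly linearizable structure is linearizable to every order.

A vector field $\varepsilon$ is \emph{Euler-like} if $\varepsilon f \equiv f \bmod \fm^2$ for all $f \in \fm$. The use of such vector fields to obtain normal forms is well known; see, for example, \cite{blm}.

\begin{lemma}\label{lemma:euler}
The germ $\pi$ is linearizable to order $k$ if and only if there is a formal Euler-like vector field $\varepsilon$ such that $L_\varepsilon \pi + \pi$ has coefficients in $\fm^{k+1}$. It is analytically linearizable if and only if there is an analytic Euler-like vector field with $L_\varepsilon\pi + \pi = 0$.
\end{lemma}
\begin{proof}
Given $s$, take the Euler vector field of the coordinates defined by $s$.

Conversely, let $\varepsilon$ be given. It acts on $\fm^j/\fm^{j+1}$ by the scalar $j$, so $\varepsilon - 1$ is invertible on $\fm^2$. Each $x \in \fm/\fm^2$ therefore has a unique lift $s(x) \in \fm$ with $\varepsilon s(x) = s(x)$. If $\varepsilon$ is analytic, these lifts converge by Poincar\'e's linearization theorem. In the coordinates defined by $s$, write $\pi = \sum \pi_j$, where $\pi_j$ has coefficients of degree $j$. Then $L_\varepsilon \pi + \pi = \sum (j-1)\pi_j$, and the claim follows.
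\end{proof}

The conditions on $\varepsilon$ are affine, so they survive averaging.

\begin{cor}\label{cor:average}
\begin{enumerate}
\item Let a complex torus act on a complex germ by Poisson automorphisms, linearly in some coordinates. If $\pi$ is linearizable to order $k$, then it has an equivariant linearization to order $k$.
\item A real germ is analytically linearizable if its complexification is.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), average $\varepsilon$ over the maximal compact subgroup. The averaged vector field is invariant under the torus, so the section $s$ that it determines is equivariant. For (2), average $\varepsilon$ with its complex conjugate.
\end{proof}

\begin{remark}\label{rmk:two}
Every Poisson Lie group is linearizable to order two at the identity. Indeed, inversion takes $\pi$ to $-\pi$, and in exponential coordinates it is the map $\xi \mapsto -\xi$. In these coordinates, $\pi_j$ thus vanishes for all even $j$.
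\end{remark}

\section{Manin triples}\label{sec:manin}

In \S\S\ref{sec:manin}--\ref{sec:pfaffian} we work over $\C$. Let $(\fd,\fl,\fk)$ be a Manin triple. That is, $\fd$ is a Lie algebra with a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$, and $\fl$, $\fk$ are complementary Lagrangian subalgebras. Let $D$, $L$, $K$ be the corresponding local Lie groups, and let $M$ be the germ of $D/L$ at its base point $o$. The Lie algebra $\fd$ acts on functions by
\[
(x \cdot f)(p) = \frac{d}{dt}\Big|_{t=0} f(\exp(-tx)p).
\]
If $\{x_i\}$ is a basis of $\fl$ and $\{x^i\}$ is the dual basis of $\fk$, then
\begin{equation}\label{eqn:bracket}
\{f,g\} = \sum_i (x^i \cdot f)(x_i \cdot g)
\end{equation}
is a Poisson bracket on $M$. We call it the \emph{Poisson germ} of the triple and denote it by $\pi_\fk$. Under the local isomorphism $K \to D/L$, it is the multiplicative Poisson structure on $K$ determined by the triple \cite{lw,lbm}, up to an overall sign that plays no role here. In particular, its isotropy Lie algebra is isomorphic to $\fl$.

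The following statement goes back to Alekseev \cite{alekseev}; see also \cite{am}. We include a proof.

\begin{prop}\label{prop:twist}
If $\fk$ and $\fk'$ are Lagrangian subalgebras complementary to $\fl$, then the germs $\pi_\fk$ and $\pi_{\fk'}$ are isomorphic.
\end{prop}
\begin{proof}
The action of $\fd$ on $M$ is transitive with Lagrangian stabilizers. By \cite{lbm}, $E = M \times \fd$ is therefore an exact Courant algebroid whose anchor $\rho$ is the action, and each Lagrangian subalgebra of $\fd$ defines a Dirac structure in $E$.

Near $o$, the Dirac structure $M \times \fk$ is complementary to $\ker\rho$, so it identifies $E$ with the standard Courant algebroid $TM \oplus T^*M$. An element $x \in \fl$ is sent to $(\rho(x),\theta_x)$, where $\theta_x(\rho(y)) = \langle x,y\rangle$ for $y \in \fk$. Comparing with \eqref{eqn:bracket}, we see that $M \times \fl$ becomes the graph of $\pi_\fk$.

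The identifications coming from $\fk$ and $\fk'$ differ by a closed $2$-form $B$. Thus $\pi_{\fk'}$ is the gauge transform \cite{sw} of $\pi_\fk$ by $B$. Since $\pi_\fk(o)=0$, the gauge transforms $\pi_t$ by $tB$ are Poisson structures near $o$ for all $t \in [0,1]$. Write $B = d\vartheta$. By Moser's argument, the flow of $\pm\pi_t^\sharp\vartheta$ carries $\pi_0$ to $\pi_1$. This vector field vanishes at $o$, so its flow exists up to time $1$ near $o$.
\end{proof}

Next, let a torus $S$ act on $\fd$ by automorphisms preserving $\langle\cdot,\cdot\rangle$, $\fl$, and $\fk$. Then $(\fd^S,\fl^S,\fk^S)$ is again a Manin triple. The torus acts on $M$ by Poisson automorphisms, linearly in exponential coordinates on $K$, and the fixed locus $M^S$ is the germ associated to the fixed triple. For Poisson structures on fixed loci in general, see \cite{xu}.

\begin{prop}\label{prop:fixed}
If the Poisson germ of $(\fd,\fl,\fk)$ is linearizable to order $k$, then so is the Poisson germ of $(\fd^S,\fl^S,\fk^S)$.
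\end{prop}
\begin{proof}
Choose the basis in \eqref{eqn:bracket} to consist of weight vectors. If $f$ is $S$-invariant and $x \in \fd$ has nonzero weight, then $x \cdot f$ has nonzero weight, so it vanishes on $M^S$. Hence restriction to $M^S$ is a Poisson homomorphism on the algebra of $S$-invariant functions.

By Corollary \ref{cor:average}, there is an equivariant linearization $s$ to order $k$. It sends $(\fm/\fm^2)^S = T_o^*M^S$ to invariant functions. Restricting these to $M^S$ gives the required linearization.
\end{proof}

\section{An obstruction from the Serre relations}\label{sec:serre}

Let $\fd$ be a reductive Lie algebra with a nondegenerate invariant symmetric form and a triangular decomposition $\fd = \fn_- \oplus \fc \oplus \fn_+$. Let $\fc = \fa \oplus \fa'$ be a decomposition of the Cartan subalgebra into Lagrangian subspaces. Then
\[
\fl = \fa \oplus \fn_+, \qquad \fk = \fa' \oplus \fn_-
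\]
form a Manin triple with $\fd$.

\begin{prop}\label{prop:serre}
If the root system of $\fd$ is irreducible of rank at least two, then the Poisson germ of $(\fd,\fl,\fk)$ is not linearizable to order three.
\end{prop}

We make no assumption on the position of $\fa$. In particular, the simple roots may become linearly dependent on $\fa$, as happens for special values of the Belavin--Drinfeld parameters.

\begin{proof}
Identify $\fc^*$ with $\fc$ by the form. For each positive root $\mu$, choose root vectors $e_\mu$, $f_\mu$ with $\langle e_\mu,f_\mu\rangle = 1$, so that $[e_\mu,f_\mu] = \mu$. Choose adjacent simple roots $\alpha$, $\beta$, with $\alpha$ at least as long as $\beta$. Let $\alpha'$ be the component of $\alpha$ in $\fa$, and set
\[
a = \tfrac12\langle\alpha,\alpha\rangle \neq 0, \qquad b = \beta(\alpha').
\]
Then $\langle\alpha,\beta\rangle = -a$, and $2\alpha+\beta$ is not a root. Since $\fa$ and $\fa'$ are isotropic, we also have $\alpha(\alpha') = a$.

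We write points of $M$ as $n\exp(\eta)L$, with $n \in N_-$ and $\eta \in \fa'$. The maximal torus of the adjoint group preserves the triple. It acts on $n$ by conjugation and fixes $\eta$. The functions of $n$ alone are the functions pulled back from the flag variety, so they are preserved by $\fd$, and $\fc$ acts on such a function through its weight. Let $X$ and $Y$ be the coefficients of $f_\alpha$ and $f_\beta$ in $\log n$. They have weights $\alpha$ and $\beta$. Both are group homomorphisms $N_- \to \C$, so
\[
f_\mu \cdot X = -\delta_{\mu\alpha}, \qquad f_\mu \cdot Y = -\delta_{\mu\beta}.
\]

\emph{Step 1: the brackets of $X$ and $Y$.} Write $e = e_\alpha$ and $f = f_\alpha$. The function $e \cdot X$ has weight $2\alpha$, so it is a multiple of $X^2$. From $[e,f]\cdot X = 2aX$ we get $e \cdot X = aX^2$. Similarly, we have
\[
f \cdot e \cdot Y = aY, \qquad f \cdot e^2 \cdot Y = a\, e\cdot Y - \langle \alpha,\alpha+\beta\rangle\, e \cdot Y = 0.
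\]
For a simple root $\mu \neq \alpha$, the element $f_\mu$ commutes with $e$ and sends $Y$ to a constant, so it kills both $e \cdot Y$ and $e^2 \cdot Y$. Thus $e^2 \cdot Y$ is $N_-$-invariant of nonzero weight, and hence $e^2 \cdot Y = 0$. Moreover, $[f_\beta,f]\cdot e \cdot Y = -a \neq 0$, so the differential of $e \cdot Y$ at $o$ is nonzero.

By \eqref{eqn:bracket}, a function $g(n)$ of weight $\nu$ satisfies
\[
\{X,g\} = -e \cdot g + \nu(\alpha')Xg.
\]
Set $Z = \{X,Y\} = -e\cdot Y + bXY$. Then $X$, $Y$, $Z$, and the components of $\eta$ are part of a coordinate system. We have
\[
e \cdot Z = b\bigl(aX^2Y + X(bXY - Z)\bigr),
\]
and therefore
\begin{equation}\label{eqn:qserre}
\{X,Z\} = (a+2b)XZ - b(a+b)X^2Y.
\end{equation}
This is the semiclassical form of a quantum Serre relation.

\emph{Step 2: the brackets with functions of $\eta$.} The subalgebras $\fn_-$ and $\fa$ kill the functions of $\eta$, and $\fa'$ acts on them by translations. By \eqref{eqn:bracket}, for any $u = u(\eta)$ and any function $g$ on $M$ of weight $\nu$, we have
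\begin{equation}\label{eqn:cartan}
\{u,g\} = (\partial_\nu u)\, g.
\end{equation}
Here $\partial_\nu$ is a constant vector field on $\fa'$ that depends linearly on $\nu$.

\emph{Step 3: the obstruction.} Suppose that there is a linearization $s$ to order three. By Corollary \ref{cor:average}, we may take it to be equivariant. Let $\bar X, \bar Y \in \fm/\fm^2$ be the classes of $X$ and $Y$. Since $\alpha$ and $\beta$ are simple roots, we have
\[
s(\bar X) = X\exp(p), \qquad s(\bar Y) = Y\exp(q)
\]
for some formal series $p(\eta)$, $q(\eta)$. The weight $2\alpha+\beta$ does not occur in $\fm/\fm^2$, so $[\bar X,[\bar X,\bar Y]] = 0$. As $\{\fm,\fm^4\} \subseteq \fm^4$, it follows that
\begin{equation}\label{eqn:vanish}
\{s(\bar X),\{s(\bar X),s(\bar Y)\}\} \in \fm^4.
\end{equation}

Put $w = \partial_\beta p - \partial_\alpha q$ and $W = Z + wXY$. By \eqref{eqn:cartan}, $\{s(\bar X),s(\bar Y)\} = \exp(p+q)W$. Using $\partial_{\alpha+\beta}p - \partial_\alpha(p+q) = w$, we find that the double bracket in \eqref{eqn:vanish} equals $\exp(2p+q)(\{X,W\} + wXW)$. By \eqref{eqn:qserre} and \eqref{eqn:cartan},
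\[
\{X,W\} + wXW = (a+2b+2w)XZ + \bigl(w^2 - \partial_\alpha w - b(a+b)\bigr)X^2Y.
\]
For this to lie in $\fm^4$, the first term requires that $w \equiv -\frac12(a+2b) \bmod \fm^2$. Then $\partial_\alpha w$ vanishes at $o$, and the coefficient of $X^2Y$ at $o$ is
\[
\tfrac14(a+2b)^2 - b(a+b) = \tfrac14 a^2 \neq 0.
\]
This contradicts \eqref{eqn:vanish}.
\end{proof}

\section{An obstruction from the Pfaffian}\label{sec:pfaffian}

Let $\fd = \fsl_n \oplus \fsl_n$ with the form $\langle x,x'\rangle - \langle y,y'\rangle$, where $\langle\cdot,\cdot\rangle$ is a nonzero multiple of the trace form and $n \geq 3$. For $0<j<n$, let $\fp$ be the algebra of block upper triangular matrices with blocks of sizes $j$ and $n-j$. Set
\[
\fl_{n,j} = \{(x,y) \in \fp \oplus \fp : x \text{ and } y \text{ have the same diagonal blocks}\}.
\]
This is a Lagrangian subalgebra.

To obtain a complement, let $\fb_-$ be the algebra of lower triangular matrices. Let $\fb'$ be the Borel subalgebra of block lower triangular matrices whose diagonal blocks are upper triangular. Set
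\[
\fk_{n,j} = \{(x,y) \in \fb_- \oplus \fb' : x \text{ and } y \text{ have opposite diagonal entries}\}.
\]
This is a Lagrangian subalgebra that meets $\fl_{n,j}$ trivially.

\begin{prop}\label{prop:pfaffian}
The Poisson germ of $(\fd,\fl_{n,j},\fk_{n,j})$ is not linearizable to order three.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to $n=3$.} Choose a set $I$ of three indices that meets both blocks. Let $S$ be the identity component of the group of diagonal matrices in $SL_n$ whose entries indexed by $I$ are equal, acting in the same way on both summands of $\fd$.

The centralizer of $S$ in $\fsl_n$ is an orthogonal sum $\fsl_3 \oplus \ft'$ with $\ft'$ abelian. The fixed triple is the product of a triple of the same kind for $n=3$ and an abelian triple. Its Poisson germ is therefore of the form $M_3 \times \ft'$, with the zero structure on $\ft'$. A linearization of the product to order three restricts to one of $M_3 \times \{0\}$. By Proposition \ref{prop:fixed}, we may thus assume that $n=3$. By an outer automorphism and Proposition \ref{prop:twist}, we may also assume that $j=1$.

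\emph{Step 2: two invariant hypersurfaces.} We write points of the $8$-dimensional germ $M$ as
\[
\left( \begin{pmatrix} 1 & 0 \\ v_1 & 1 \end{pmatrix}\begin{pmatrix} \det A^{-1} & 0 \\ 0 & A \end{pmatrix},\ \begin{pmatrix} 1 & 0 \\ v_2 & 1 \end{pmatrix}\right)L,
\]
where $v_1,v_2 \in \C^2$ and $A = 1+\lambda \in GL_2$.

For $g \in SL_3$, let $c(g) \in \C^2$ be its lower left block. Multiplying $g$ on the left by a block upper triangular matrix multiplies $c(g)$ by the lower diagonal block. Multiplying on the right multiplies $c(g)$ by the upper diagonal entry. Hence the functions
\[
\det\bigl(c(g_1),c(g_2)\bigr), \qquad \det\bigl(c(g_1^{-1}),c(g_2^{-1})\bigr)
\]
on $SL_3 \times SL_3$ are semi-invariant under both left and right multiplication by $L$. Their zero sets define $L$-invariant hypersurfaces in $M$, with equations
\[
F = \det(v_1,v_2), \qquad F' = \det(A^{-1}v_1,v_2).
\]

Both $F$ and $F'$ have the irreducible quadratic form $Q = \det(v_1,v_2)$ as their lowest term, so they are prime in the local ring. The difference $F - F'$ has lowest term $\det(\lambda v_1,v_2)$. This cubic is not divisible by $Q$, as we see by setting $v_1=v_2$. In particular, $F$ and $F'$ are not associates.

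\emph{Step 3: the Pfaffian.} Let $P$ be the Pfaffian of the matrix of $\pi$ in these coordinates. By \eqref{eqn:bracket}, all Hamiltonian vector fields are combinations of the vector fields given by $\fl_{3,1}$, so they are tangent to both hypersurfaces. Thus $P$ vanishes on the hypersurfaces, and $FF'$ divides $P$.

The isotropy Lie algebra is $\fl_{3,1} \cong \fgl_2 \ltimes \mathrm{Mat}_2$, with $\fgl_2$ acting by left multiplication. Consider a linear functional whose restriction to $\mathrm{Mat}_2$ is the trace. Composed with the Lie bracket, it vanishes on $\mathrm{Mat}_2 \times \mathrm{Mat}_2$ and pairs $\fgl_2$ perfectly with $\mathrm{Mat}_2$. The linear part of $\pi$ therefore has a nonzero Pfaffian, of degree $4$. It follows that $P$ is a unit times $FF'$, and that the Pfaffian of the linear part is a nonzero multiple of $Q^2$.

Suppose that $\pi$ is linearizable to order three. In the linearizing coordinates, the matrix of $\pi$ agrees with its linear part modulo $\fm^4$, so its Pfaffian is a square modulo $\fm^7$. A change of coordinates multiplies the Pfaffian by a unit, and units have square roots. Hence
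\[
FF' \equiv R^2 \bmod \fm^7
\]
for some $R$ with lowest term $Q$. With $U = \frac12(F+F')$ and $V = \frac12(F-F')$, this reads
\[
(U-R)(U+R) \equiv V^2 \bmod \fm^7.
\]
The lowest term of $U+R$ is $2Q$, and $V^2$ has order exactly $6$. So $U-R$ has order $4$, and $Q$ divides the lowest term of $V^2$. Since $Q$ is irreducible, it divides $\det(\lambda v_1,v_2)$, a contradiction.
\end{proof}

\section{Belavin--Drinfeld structures}\label{sec:bd}

Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\ft$, simple roots $\Delta$, and nilpotent subalgebras $\fu_\pm$ spanned by the positive and negative root spaces. Given a subset $\Gamma_i \subseteq \Delta$, let $\fs_i$ be the semisimple subalgebra generated by the root spaces of $\pm\Gamma_i$. Let $\fz_i \subseteq \ft$ be the common kernel of $\Gamma_i$, and let $\fu_i^\pm \subseteq \fu_\pm$ be the span of the root spaces not contained in $\fs_i$.

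We use the Belavin--Drinfeld classification in the following form \cite{bd}; see also \cite{es,el}.

\begin{thm}[Belavin--Drinfeld]\label{thm:bd}
The double of a non-triangular Lie bialgebra structure on $\fg$ is $\fd = \fg \oplus \fg$, with the form $\langle x,x'\rangle - \langle y,y'\rangle$ for a nonzero multiple $\langle\cdot,\cdot\rangle$ of the Killing form, and with $\fg$ embedded diagonally. Up to an automorphism of $\fg$, the dual Lie algebra is
\[
\fl = (\fu_1^+ \oplus \fu_2^-) \oplus \{(x,\gamma x) : x \in \fs_1\} \oplus \fz.
\]
Here $\fz \subseteq \fz_1 \oplus \fz_2$ is Lagrangian, and $\gamma: \fs_1 \to \fs_2$ is an isomorphism inducing an isometric bijection $\gamma: \Gamma_1 \to \Gamma_2$. This bijection is nilpotent: every element of $\Gamma_1$ leaves $\Gamma_1$ under some iterate of $\gamma$.
\end{thm}

The germ at the identity of the corresponding Poisson Lie group is the Poisson germ of $(\fd,\fl,\fg)$. Set $\fa = \fl \cap (\ft \oplus \ft)$. This is a Lagrangian subspace of $\ft \oplus \ft$, complementary to the diagonal $\fa'$. By nilpotency, $\Gamma_1 \neq \Delta$. We distinguish two cases.

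\begin{prop}\label{prop:corank2}
If $\Delta \setminus \Gamma_1$ has at least two elements, then the Poisson germ of $(\fd,\fl,\fg)$ is not linearizable to order three.
\end{prop}
\begin{proof}
Consider the Lagrangian subalgebra $\fk = \fa' \oplus (\fu_- \oplus \fu_+)$. Suppose that $(x,y) \in \fl \cap \fk$. Then $x$ has only negative root components and $y$ has only positive ones. These components must lie in $\fs_1$ and $\fs_2$ and correspond under $\gamma$, so they vanish. Thus $(x,y) \in \fa \cap \fa' = 0$. By Proposition \ref{prop:twist}, we may replace the diagonal $\fg$ by $\fk$.

Choose distinct $\delta,\delta' \in \Delta \setminus \Gamma_1$ at minimal distance in the Dynkin diagram, so that all nodes strictly between them are in $\Gamma_1$. Let $\mu$ be the sum of $\delta$ and these intermediate nodes. Then $\mu$ and $\mu + \delta'$ are roots. Let $\Phi$ be the set of roots in the span of $\mu$ and $\delta'$.

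If $p\mu + q\delta'$ is a root, then $p$ and $q$ are its coefficients at $\delta$ and $\delta'$. They are therefore integers of the same sign, not both zero. It follows that $\Phi$ is an irreducible root system with base $\{\mu,\delta'\}$, whose positive root spaces lie in $\fu_1^+$.

Write the roots of $\fd$ as pairs $(\nu,0)$ and $(0,\nu)$. In the maximal torus of the adjoint group of $\fd$, let $S$ be the identity component of the common kernel of the characters
\[
(\mu,0), \qquad (\delta',0), \qquad (\sigma,-\gamma\sigma) \quad (\sigma \in \Gamma_1).
\]
Then $S$ preserves $\fl$ and $\fk$. A root of $\fd$ is trivial on $S$ exactly when it has the form
\[
\Bigl(p\mu + q\delta' + \sum c_\sigma \sigma,\ -\sum c_\sigma\gamma\sigma\Bigr)
\]
with rational coefficients. If the second entry vanishes, then all $c_\sigma$ vanish. If the first entry vanishes, then all coefficients vanish, since $\mu$, $\delta'$, and $\Gamma_1$ are linearly independent. So the roots that are trivial on $S$ are precisely the $(\nu,0)$ with $\nu \in \Phi$.

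The fixed triple $(\fd^S,\fl^S,\fk^S)$ is thus of the type considered in \S\ref{sec:serre}, with $\fc = \ft \oplus \ft$ and root system $\Phi$. Propositions \ref{prop:fixed} and \ref{prop:serre} complete the proof.
\end{proof}

The remaining case consists of the generalized Cremmer--Gervais structures. In type $A$, the relevant maps $\gamma$ were listed by Gerstenhaber and Giaquinto \cite{gg}. We give a direct argument that applies in all types.

\begin{lemma}\label{lemma:corank1}
Suppose that $\fg$ has rank $\ell \geq 2$ and that $\Delta \setminus \Gamma_1$ has one element. Then $\fg = \fsl_n$ with $n \geq 3$, and an isometric automorphism of $\fd$ takes $\fl$ to some $\fl_{n,j}$.
\end{lemma}
\begin{proof}
Since $\gamma$ is injective and nilpotent, the simple roots form a single chain $\beta_1,\dots,\beta_\ell$ with $\gamma\beta_i = \beta_{i+1}$. Since $\gamma$ is an isometry, $\langle\beta_i,\beta_{i'}\rangle$ depends only on $|i-i'|$. Hence $J: \beta_i \mapsto \beta_{\ell+1-i}$ is a nontrivial involution of the Dynkin diagram with at most one fixed node. The involutions of $D_\ell$ ($\ell \geq 4$) and $E_6$ fix at least two nodes. So $\fg = \fsl_n$ with $n = \ell+1$, and $J\alpha_i = \alpha_{n-i}$ in the standard numbering $\alpha_i = \epsilon_i - \epsilon_{i+1}$.

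Let $\beta_\ell = \alpha_j$. Then $\beta_1 = \alpha_{n-j}$, so $j \neq n-j$. The map $J\gamma: \beta_i \mapsto \beta_{\ell-i}$ is an automorphism of the diagram $\Gamma_1 = A_{j-1} \sqcup A_{n-j-1}$, again with at most one fixed node. The two parts have different sizes, so $J\gamma$ preserves each of them, and it must reverse each of them. It follows that
\[
\gamma\alpha_i = \alpha_{i-j} \qquad (i \neq j),
\]
with indices taken modulo $n$. Thus $\gamma$ is induced by the permutation $\tau: \epsilon_i \mapsto \epsilon_{i-j}$. As the chain contains all the simple roots, $j$ generates $\Z/n$. So $\tau$ is an $n$-cycle and fixes no nonzero vector of $\ft$.

The space $\fz_1 \oplus \fz_2$ is a plane with two isotropic lines. Therefore $\fa$ is the graph of an isometry $w$ of $\ft$, where $w$ is either $\tau$ or the product of $\tau$ with a reflection. Since $\fa \cap \fa' = 0$, the isometry $w$ fixes no nonzero vector. Any such isometry has determinant $(-1)^\ell$, because $\det(1-w) = (-1)^\ell\det w \det(1-w)$. The same applies to $\tau$, so $w = \tau$.

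Choose a monomial matrix $\dot\tau$ representing $\tau$ such that $\Ad\dot\tau$ agrees with $\gamma$ on $\fs_1$. The roots of $\fu_2^-$ are the $\epsilon_i - \epsilon_{i'}$ with $i' \leq n-j < i$, and $\tau^{-1}$ takes them to the roots of $\fu_1^+$. Hence $(1,\Ad\dot\tau^{-1})$ takes $\fl$ to $\fl_{n,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (3).

To see that (3) implies (1), note that a linearization to order three can be complexified. So we may assume that $G$ is complex. Suppose that its rank is at least two, and apply Theorem \ref{thm:bd}. If $\Delta \setminus \Gamma_1$ has at least two elements, then Proposition \ref{prop:corank2} contradicts (3). Otherwise, Lemma \ref{lemma:corank1} and Proposition \ref{prop:twist} identify the germ of $\pi$ with the Poisson germ of $(\fd,\fl_{n,j},\fk_{n,j})$. Then Proposition \ref{prop:pfaffian} contradicts (3).

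It remains to show that (1) implies (2). By Corollary \ref{cor:average}, we may again assume that $G$ is complex. Up to conjugation and scaling, the only non-triangular structure on $SL_2(\C)$ is the standard one. In terms of the matrix entries $g_{11}$, $g_{12}$, $g_{21}$, which are coordinates near the identity, it is given by
\[
\{g_{11},g_{12}\} = g_{11}g_{12}, \qquad \{g_{11},g_{21}\} = g_{11}g_{21}, \qquad \{g_{12},g_{21}\} = 0.
\]
This bracket is linear in the coordinates $\log g_{11}$, $g_{12}$, $g_{21}$.
\end{proof}

\section{Triangular structures}\label{sec:triangular}

Triangular structures on $G$ correspond to subalgebras of $\fg$ equipped with a nondegenerate $2$-cocycle, and we do not know which of them are linearizable. The following two examples show that the answer does not depend on the group alone.

\begin{example}[Abelian twists]
Let $G$ be a complex simple group, and let $r \in \bigwedge^2\ft$. Use the coordinates
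\[
(h,y) \longmapsto \exp(h/2)\exp(y)\exp(h/2), \qquad h \in \ft,\ y \in \ft^\perp.
\]
For $u \in \ft$, the invariant vector fields are $u^R = \partial_u + \frac12\ad_u$ and $u^L = \partial_u - \frac12\ad_u$, where $\partial_u$ is constant in $h$ and $\ad_u$ is linear in $y$. Therefore
\[
u^L \wedge v^L - u^R \wedge v^R = -\partial_u \wedge \ad_v - \ad_u \wedge \partial_v,
\]
and $r^L - r^R$ is linear in these coordinates. In particular, Theorem \ref{thm:main} fails in every rank $\ell \geq 2$ if triangular structures are allowed.
\end{example}

\begin{example}[A nonlinearizable triangular structure]
Let $\ff \subset \fsl_3$ be spanned by $h = \diag(2,-1,-1)$ and the elementary matrices $E_{12}$, $E_{23}$, $E_{13}$. The $(1,3)$ entry of the Lie bracket is a nondegenerate $2$-cocycle on $\ff$. Let $r \in \bigwedge^2\ff$ be its inverse, and let $\pi = r^L - r^R$.

The map $\ff \to \fsl_3/\ff$ induced by $\ad E_{31}$ is an isomorphism. Hence $(\ad E_{31})r$ is nondegenerate, and the linear part of $\pi$ has a nonzero Pfaffian. If $\pi$ were formally linearizable, its Pfaffian would be a unit times a nonzero homogeneous polynomial in suitable coordinates. Non-associate prime factors of the Pfaffian would then have non-proportional lowest terms.

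On the other hand, the minors $g_{31}$ and $g_{22}g_{31} - g_{21}g_{32}$ are semi-invariant under left and right multiplication by upper triangular matrices. All Hamiltonian vector fields are thus tangent to their zero sets, so both minors divide the Pfaffian. They are non-associate primes with the same linear term. We conclude that $\pi$ is not formally linearizable.
\end{example}

\end{document}
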